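# All limit points of Laplacian and signless Laplacian spectral radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ω = 1.8392… be the real root of x³ = x² + x + 1. We prove that every real number at least 2 + ω + ω⁻¹ = 4.3829… is a limit point of the Laplacian spectral radii of trees. This proves the conjectured Laplacian and signless Laplacian analogues of Shearer's theorem, and completes the list of limit points for both matrices.

## 1. Introduction

Let μ(G) and q(G) be the largest eigenvalues of the Laplacian D − A and the signless Laplacian Q = D + A of a graph G. They agree on trees. A *limit point* is a limit of pairwise distinct values.

For the adjacency matrix, Hoffman [4] found all limit points of spectral radii below √(2+√5), and Shearer [8] proved that every larger number is a limit point. Put
$$\lambda^*=2+\omega+\omega^{-1}.$$
The best previous results for μ and q are the following.

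* Let β₀ = 1. For n ≥ 1 let βₙ be the largest positive root of $x^{n+1}-(1+x+\dots+x^{n-1})(\sqrt x+1)^2$. Put $\alpha_n=2+\beta_n^{1/2}+\beta_n^{-1/2}$. Guo [3] proved that the αₙ are exactly the limit points of μ below λ\*. J. F. Wang et al. proved the same for q; see [9, Theorem 4.1].
* Wang, Wang and Brunetti [9, Conjectures 1 and 2] conjectured that every λ ≥ λ\* is a limit point of μ and of q.
* Belardo, Oliveira and Trevisan [2] showed that Shearer's greedy construction fails for this problem on a whole interval.
* Belardo, Huntington, Oliveira and Trevisan [1] proved the conjectures for λ ≥ 29/5 and on some subintervals of [9/2, 29/5). They use graphs with cycles and a computer-verified covering.

We prove both conjectures in full, using only trees.

**Theorem.** For every λ > λ\* and η > 0 there is a tree T with λ − η < μ(T) = q(T) < λ. If λ ≤ 9/2, then T can be chosen to be a caterpillar of maximum degree at most 3.

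**Corollary 1.** For both μ and q, the set of all limit points is {α₀, α₁, …} ∪ [λ\*, ∞).

The next corollary is an analogue of a result of Jiang and Polyanskii [6] for the adjacency matrix.

**Corollary 2.** For λ ≥ λ\*, neither {G : μ(G) ≤ λ} nor {G : q(G) ≤ λ} is defined by finitely many forbidden subgraphs.

Indeed, μ and q are monotone under taking subgraphs. So a tree whose radius is only slightly above λ would contain none of the forbidden graphs.

**Method.** We start from an idea of Lan and Lu [7]. They diagonalise the transfer matrix of a path, let each pendant path act by a 2×2 matrix, and control long products with an invariant cone. Projectively, a path then acts by scaling and a pendant path by a Möbius map.

We show that a gap below λ forces all long compositions of these maps to contract. We then find a non-contracting composition at every point. An invariant cone supplies the compositions that the greedy method misses (Lemma 5).

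## 2. A gap forces contraction

Write λ = 2 + x + t, where x > ω and t = 1/x, and put r = t². Assume for a contradiction that

> no tree has q(T) ∈ (λ − η, λ).

We apply this assumption only to the trees we construct. For λ ≤ 9/2 these are caterpillars of maximum degree at most 3.

For a tree B with root o, put $Q_B=Q(B)+e_oe_o^{\mathsf T}$. Call B a *branch* if λI − Q_B is positive definite. In that case set
$$\psi=(\lambda I-Q_B)^{-1}e_o,\qquad f=\psi_o,\qquad N=\|\psi\|^2 .$$
Join a new root to the roots of branches B₁, …, B_k, called its *children*, and put
$$\delta=\lambda-1-\sum_i(1+f_i).$$
By Schur complements, as in [5], the result is a branch exactly when δ > 0. Its parameters are
$$f'=1/\delta,\qquad N'=\Big(1+\sum_i N_i\Big)\Big/\delta^2. \tag{1}$$

Suppose f < x. Attaching a leaf to o gives a tree T with q(T) < λ, because λ − 1 − f > 0. Hence q(T) ≤ λ − η. Testing λI − Q(T) on ψ gives f ≥ ηN, so
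$$N\le N^*:=x/\eta. \tag{2}$$

Put z = (f − t)/(x − f). A *path step* adds a new root with a single child, and it replaces z by rz. A path on n vertices, rooted at an end, has $z=-t^{2n+1}$. As n → ∞ its pair (f, N) tends to (t, r/(1 − r)). We allow this limit, called a *ray*, as a child. Formulas (1) and (2) remain valid by approximation with long paths.

Let B be a branch with f ∈ (t, x). A *step* from B adds a new root whose children include j copies of B, where 1 ≤ j ≤ 3, in such a way that δ ∈ (t, x). The *gain* of the step is
$$j\,h(f)/h(\delta),\qquad\text{where } h(f)=(f-t)(x-f).$$
Path steps have gain 1. The gain of a sequence of steps is the product of their gains.

**Lemma 1.** Let J ⊂ (t, x) be compact. There are K > 0 and ε > 0 such that every sequence of n steps that starts and ends with f ∈ J has gain at most K(1 + ε)⁻ⁿ.

*Proof.* Put E = N/h(f). Since h(1/δ) = h(δ)/δ², (1) and (2) give
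$$E'\ge\frac{1+jN}{h(\delta)}\ge\frac{j\,h(f)}{h(\delta)}\Big(1+\frac1{3N^*}\Big)E .$$
Also t² ≤ N ≤ N\*. So E is bounded above and away from zero when f ∈ J. ∎

## 3. The range λ > 9/2

Here x > 2. Put d = x − 2, ℓ = x − 1, s = (f − t)/(1 + t) and H(s) = s(ℓ − s). For children with parameters sᵢ put
$$v=\frac{\delta-t}{1+t}=x-\sum_i(1+s_i).$$
A step requires 0 < v < ℓ. Its gain is jH(s)/H(v), and it produces
$$s'=\frac{\ell-v}{1+(x+1)v}.$$
A ray has s = 0. A path on n vertices has s = −eₙ, where $e_n=\ell/(x^{2n+1}-1)$. In particular e₁ = 1/(1 + x + x²) < 1/7.

For 0 ≤ e < 1, a path step maps d + e to
$$s_e=\frac{d+e}{d+4-(d+3)e}.$$
Let I = [s_e, d + e). Any step with 0 < v ≤ 1 − e gives s′ ≥ s_e, and path steps then bring the branch into I. By Lemma 1, we have a contradiction once some branch lies in I and every s ∈ I has a return to I with gain at least 1.

We use two observations. First, H(v) ≤ H(s) whenever v ≤ s and v + s ≤ ℓ. Second, *doubling*, in which the children are just two copies of B, has v = d − 2s and gain
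$$G(s)=\frac{2s(\ell-s)}{(d-2s)(1+2s)}.$$
This function increases on (0, d/2), and G(s) ≥ 1 exactly when 4s + 2s² ≥ d.

### 3.1. The case 0 < d ≤ 1

Let e be the largest eₙ that is at most d. If n = 1, then e ≥ 1/13. If n > 1, then d < 1/7 and $e\ge 7e_{n-1}/(8x^2)>d/6$. In both cases
$$(4+3.4d+d^2)e\ge0.6d^2,$$
which is equivalent to (4 + 0.4d)s_e ≥ d. Since s_e ≥ d/5, we get 4s + 2s² ≥ d throughout I. Choose the step as follows.

* If s < d/2, double. Then v ≤ 3/5.
* If d/2 ≤ s < d, use B and a ray. Then v = d − s ≤ min(s, 1/2).
* If d ≤ s < d + e, use B and the path on n vertices. Then v = d + e − s ≤ e ≤ s.

Each step has gain at least 1 and 0 < v ≤ 1 − e.

To enter I, start with a root whose children are two rays, so v = d. This suffices if d ≤ 6/7. Otherwise the resulting s = 1/(1 + 3d + d²) lies in [1/5, 1/4), and we double once.

### 3.2. The case d > 1

Take e = 0, so I = [d/(d + 4), d). A root with a suitable number of rays has 0 < v ≤ 1, which lets us enter I. Note that H increases on [0, 1].

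Suppose first that s ≥ 1/2 or d ≥ 2. Then j = ⌈1/s⌉ ≤ 3.

* If j(1 + s) < x, use j copies of B and enough rays to make 0 < v ≤ 1. Then jH(s) ≥ H(1) ≥ H(v).
* Otherwise j ≥ 2. Use j − 1 copies and one ray, so v = x − j − (j − 1)s ≤ s < 1. For j = 2 we have v = d − s > 0. For j = 3 we have s < 1/2 and x ≥ 4, so again v > 0.

Now suppose 1 < d < 2 and s < 1/2. Here s ≥ d/(d + 4) ≥ (d − 1)/4.

* If s < (d − 1)/2, use two copies and a ray. Then v = d − 1 − 2s ≤ 2s, so H(v) ≤ 2H(s).
* If (d − 1)/2 ≤ s < d − 1, use one copy and two rays. Then v ≤ s.
* If s ≥ d − 1 and s ≥ d/4, double.
* If d − 1 ≤ s < d/4, double twice.

In the last case d < 4/3 and s > 1/5. The first doubling therefore has
$$d/2<v\le 4/5<\frac{3d+4}{d^2+3d+4},$$
which gives d/4 < s′ < 1/(d + 1) < d/2. The total gain is at least
$$G\Big(\frac d{d+4}\Big)G\Big(\frac d4\Big)=\frac{2d+4}{3d+4}\cdot\frac{3d+4}{2d+4}=1.$$

All these steps have 0 < v ≤ 1. This proves the theorem for λ > 9/2.

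## 4. Words for the range λ\* < λ ≤ 9/2

Now 1/2 ≤ t < 1/ω < 0.544. Put
$$\theta=\frac{(x-t)(\lambda-1)}{\lambda}=\frac{1-t^3}{t(1+t)},\qquad R=\frac1{\theta-1},\qquad m=\frac1{1+\theta}.$$
On this range θ and θt decrease with t, while t(1 + θ) = 1 + t²(1 − t)/(1 + t) increases. Hence
$$1<\theta\le\tfrac76,\qquad 0.543<\theta t\le\tfrac7{12},\qquad \tfrac{13}{12}\le t(1+\theta)<1.088. \tag{3}$$

Choose the integer k for which b = Rtᵏ ∈ (t, 1]. Put κ = b² and c = bt. Then c² = κr and r < c < κ. Define
$$\iota(w)=\frac{1-w}{1+(\theta^2-1)w},\qquad \varphi(w)=\frac{\kappa}{\iota(w)}=\kappa\Big(1+\frac{\theta^2w}{1-w}\Big).$$
The map ι is a decreasing involution of [0, 1]. It fixes m and satisfies ι(w) ≤ 1 − w.

Use the coordinate w = Rz on branches. A *leaf step* has as children B and a single vertex. By (1), it is allowed for 0 < w < 1 and sends w to rR²/ι(w). This number exceeds 1 and equals φ(w) up to a power of r.

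Since d log z/df = (x − t)/h(f), the gain of a leaf step is
$$g(w)=\frac{w\varphi'(w)}{\varphi(w)}=\frac{\theta^2w}{(1-w)(1+(\theta^2-1)w)}=\frac{1-\iota(w)}{1-w}.$$
We will use the following facts:
$$g(w)/w\text{ increases},\qquad g(w)g(\iota(w))=1,\qquad g(w)\ge\frac w{1-w}. \tag{4}$$

Consider a composition W of copies of φ and multiplications by integer powers of r. Its *length* is the number of copies of φ. It is *admissible* at w ≥ 0 if every copy of φ is applied to a number less than 1. A *word* is such a composition that has positive length and is admissible at 0.

By induction, a word is admissible exactly on an interval [0, p), where
$$W(w)=a\Big(1+\frac{\tau w}{p-w}\Big),\qquad a,p,\tau>0 .$$
We call (a, p, τ) its *type* and p its *pole*. As a Möbius map, W satisfies W(∞) = a(1 − τ). Rescaling the output or the input multiplies a or p by a power of r and preserves τ.

The involution w ↦ κ/w conjugates φ and each scaling to its inverse. Hence the reversed word has type (κ/p, κ/a, τ). It is admissible because the inputs w₁, …, wₙ of the copies of φ become ι(wₙ), …, ι(w₁). We call the representatives in [r, 1) of a and c²/p, modulo powers of r, the *right end* and the *left end* of W. Reversal exchanges the two ends.

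The *gain* of W at w is
$$g_W(w)=\frac{wW'(w)}{W(w)}=\frac{\tau\xi(1+\xi)}{1+\tau\xi},\qquad \xi=\frac w{p-w}. \tag{5}$$
Gains multiply under composition, and (5) increases with w and with τ.

Call w > 0 *covered* if some word admissible at w has gain at least 1 there. This property is invariant under w ↦ rw. By (5),
$$W\text{ covers }[\,p/(1+\sqrt\tau),\,p). \tag{6}$$

**Lemma 2.**

1. Some w ∈ [r, 1) is not covered.
2. For each τ₀ > 0, the words with τ ≥ τ₀ have bounded length.
3. No word has a double fixed point in (0, p).

*Proof.* A root whose children are a ray and a single vertex has w = rR². Path steps turn it into a branch with w ∈ [r, 1).

Any word admissible at such a branch can be carried out by leaf steps and path steps, ending again in [r, 1). This is because every leaf step outputs a number greater than 1, so only downward scalings are needed. By Lemma 1, the gains of such words decay exponentially in their length.

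If all points were covered, concatenation would give arbitrarily long words of gain at least 1. This proves 1.

For 2, rescale the input so that our branch enters in [rp, p). The gain is then at least r·min(τ₀, 1).

For 3, rescale the input to lie below the double fixed point. The iterates Wⁿ are then admissible and have gain of order n⁻², contradicting exponential decay. ∎

We will contradict part 1. For a word of type (a, p, τ) put
$$F_W(w)=\frac{(W(w)-w)(p-w)}w=\tau a+\frac{(p-w)(a-w)}w. \tag{7}$$
A direct calculation gives g_W(w) = F_W(W(w))/F_W(w) when W(w) ≠ w. So iterating W from w to X has gain F_W(X)/F_W(w). Also
$$F_W(X)-F_W(w)=(X-w)\Big(1-\frac{ap}{Xw}\Big). \tag{8}$$

Call W *escaping* if W(w) > w on [0, p). Every orbit then leaves [0, p). By (7), W is escaping whenever
$$\sqrt{a/p}\,(1+\sqrt\tau)>1. \tag{9}$$
If W is not escaping, Lemma 2(3) shows that it has two fixed points w₋ < w₊ in (0, p). In that case w₋w₊ = ap and F_W(w) = (w − w₋)(w − w₊)/w.

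**Lemma 3.** An escaping word covers [a, p).

*Proof.* Iterate from w ≥ a until reaching some X ≥ p, and use (8). ∎

**Lemma 4.** Let U be a non-escaping word with fixed points w₋ < w₊. Let C be a word with pole p > w₋ and τ ≥ τ₀, where 0 < τ₀ ≤ 1. For p ≤ w < w₊, let y be the last U-iterate of w that is at least p, and put y′ = U(y). Then some word has gain at w at least
$$\frac{(y'-U(\infty))\,\vartheta}{|F_U(w)|},\qquad\text{where }\ \frac1\vartheta=1+\Big(\frac1{\tau_0}-1\Big)\Big(1-\frac{y'}p\Big)\le\frac1{\tau_0}.$$

*Proof.* The iterates decrease to w₋, so y exists. Iterate U from w to y′ and then apply C. By (5), the gain is at least
$$\frac{(y'-w_-)(w_+-y')\,\vartheta}{|F_U(w)|\,(p-y')}.$$
The fixed-point equation of U⁻¹ gives (y′ − w₋)(w₊ − y′) = (y − y′)(y′ − U(∞)). Finally, y ≥ p. ∎

### The basic word U

The word φ has type (κ, 1, θ²). By (3) and (9) it is escaping, so it covers [κ, 1).

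Let pᵢ be the pole of φⁱ, for as long as φⁱ is a word. Then
$$p_1=1,\qquad p_2=\iota(\kappa),\qquad \varphi(p_{i+1})=p_i,\qquad \varphi^i(0)=\kappa/p_i,$$
where the last identity follows by reversal. Since φ(∞) = κ(1 − θ²) < 0, we also have φⁱ(∞) ≤ φⁱ⁻¹(0).

Let j be the largest index with pⱼ ≥ κ, and put
$$U=r\varphi^j .$$
Then U(0) = c²/pⱼ ≤ r. If U is escaping, it covers [r, κ), and we are done. **From now on U has fixed points w₋ < c < w₊, with w₋w₊ = c².**

**Lemma 5.** Suppose w₋ ≥ r. Then some word has τ ≥ w₊ and right end in [r, w₊). If j = 1, some word has τ ≥ 1 − w₋ and both ends in [r, w₊).

*Proof.* The equation U(w₋) = w₋ gives
$$w_-\le\varphi^{j-1}(w_-)=\iota(w_+)\le1-w_+ .$$
Consider the words C satisfying the cone condition
$$C(\infty)\le w_-,\qquad w_+\le C(0)<1. \tag{10}$$
The word φ is one of them, since w₊ ≤ κ < 1. (If κ were 1, then U would be escaping by (9).) All of them have τ ≥ 1 − w₋/w₊. By Lemma 2(2) there is a longest one, C.

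We extend C to a longer word C′ with C′(0) ≥ 1 and C′(∞) ≤ ι(w₊).

* If C(0) < pⱼ, put C′ = U∘C. Then C′(∞) ≤ w₋ and C′(0) ≥ w₊. Maximality forces C′(0) ≥ 1.
* Otherwise put C′ = φⁱ∘C, where i is the first index with φⁱ(C(0)) ≥ 1. Here 1 ≤ i < j, so C′(∞) ≤ φⁱ(w₋) ≤ ι(w₊).

Thus C′ has τ ≥ 1 − ι(w₊) ≥ w₊. Rescale its output so that C′(0) ∈ [r, 1). Then C′(∞) ≤ r ≤ w₋. By maximality (10) fails, so C′(0) < w₊.

If j = 1, then ι(w₊) = w₋, so τ ≥ 1 − w₋. The reversal of C′, rescaled in the same way, then also has value at most w₋ at ∞. By maximality its right end is less than w₊ too. ∎

## 5. Every point is covered

Put ϱ = b/t, so that c = ϱr and κ = ϱ²r. From (3) we have 0.674 < ι(r) < 0.72.

### Case I: j ≥ 2

Here κ ≤ m < 1/2. We have rφ²(c) ≤ U(c) < c, and the inequality rφ²(c) < c is equivalent to c < ι(b). By (3), this implies
$$\varrho t^2+\frac{\varrho^2t(1.083-t)^2}{1-\varrho t}<1.$$
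The left side increases with ϱ. At ϱ = 1.245 it increases with t and exceeds 1.008 at t = 1/2. Hence ϱ < 1.245.

We claim that some word C has τ ≥ c and a pole p with max(r, w₋) < p ≤ κ, such that U ≥ r on [p, w₊).

If w₋ ≥ r, reverse the word of Lemma 5 and rescale. If w₋ < r, then U(r) < r. So C = φʲ⁺¹ has a pole p ∈ (r, κ), and U(p) = r. Moreover
$$\tau\ge1-\frac{\varphi^j(0)}{\varphi^{j+1}(0)}=1-\frac{p\,\iota(p)}\kappa\ge\kappa>c .$$
This proves the claim.

Since ϱ² < 1 + √ϱ/2 ≤ 1 + √c, (6) shows that C covers [r, p). Any points of [w₊, κ) are covered by U, because g_U(w₊) = U′(w₊) > 1.

For w ∈ [p, w₊), apply Lemma 4 with τ₀ = c. We have
$$y'-U(\infty)\ge r-r\varphi^{j-1}(0)=r(1-\iota(p_j))\ge rp_j,$$
$$|F_U(w)|\le\frac{(w-r)(p_j-w)}w\le(\sqrt{p_j}-t)^2,$$
$$1/\vartheta\le1+(4/\varrho-1)(1-\varrho^{-2})<1.8.$$
For the last bound, the middle expression increases on [1, 1.25] and equals 1.792 at ϱ = 1.25.

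Also pⱼ ≤ ι(κ), and pⱼ ≤ φ(κ) by the maximality of j. Multiplying these gives pⱼ ≤ b. Therefore $0.632<\sqrt{t/\varrho}\le t/\sqrt{p_j}<1$. The gain is at least
$$\frac{r\vartheta}{(1-t/\sqrt{p_j})^2}>\frac{0.25}{1.8\cdot0.368^2}>1.$$
This finishes Case I.

### Preliminaries for j = 1

Now U = rφ and κ > m. Since U is not escaping, c < m < w₊. The word φ covers [m, 1), so it remains to cover [r, m).

Put P = ι(κ) < m. Then U(P) = r, and w₋ < r exactly when P > r. We also have
$$U(y)-U(\infty)=\frac{\theta^2c^2}{1-y},\qquad |F_U|\le(1-c)^2-\theta^2c^2\ \text{ on }[w_-,w_+]. \tag{11}$$

### Case II: j = 1 and w₋ < r

Since φ(ι(b)) = b, (4) shows that φ² covers [ι(b), P).

**IIa: κ ≥ 0.57.** Then b > 0.754 > ι(r), so ι(b) < r and [r, P) is covered. Also
$$\frac{\theta c}{1-c}\ge\frac{0.754\cdot0.543}{0.623}>\sqrt{3/7}.$$
So (11) gives |F_U| ≤ (4/3)θ²c² on [w₋, w₊].

For w ∈ [P, m), apply Lemma 4 with C(w) = φ(w/r), whose pole is r, and with τ₀ = 1. The gain is at least 3/(4(1 − r)) ≥ 1.

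**IIb: κ < 0.57 and ι(b) ≤ r.** Again [r, P) is covered. Let w ∈ [P, m) and y = U(w). Then g(w) ≥ 1/g(κ), and by (3),
$$r\le y<c^2/m<0.35<\iota(0.57)<P.$$
Thus φ² is admissible at y and has gain at least 1 there. Put X = U(φ(y)). Then X ≥ U(b) ≥ κ.

If X < 1, one more φ has gain g(X) ≥ g(κ), so w is covered.

If X ≥ 1, then ι(φ(y)) ≤ κr. By (4), g(φ(y)) ≥ 1/(κg(r)). Hence
$$g(w)\,g(y)\,g(\varphi(y))\ge\frac1{\kappa g(\kappa)}=\frac{1-\kappa}{\kappa(1-P)}\ge\frac{0.43}{0.57\cdot0.65}>1.$$

**IIc: ι(b) > r.** This happens only in two short intervals of t. Put
$$\gamma=\frac{\theta^2r}{1-r}=\frac{(1-t)(1+t+t^2)^2}{(1+t)^3}.$$
The conditions κ > m and b < ι(r) read
$$b^2(1+\theta)>1,\qquad b(1+\gamma)<1. \tag{12}$$
They imply (1 + γ)² < 1 + θ.

At t = 0.534 the two sides of this inequality are 2.0369… and 2.0348…, so it fails there. On [0.534, 1/ω), logarithmic differentiation gives −2γ < γ′ < 0 and θ′ < −3, and we have γ < 0.43. So (1 + γ)² − θ increases on that interval. Therefore t < 0.534.

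By (12), 0.679 < b < 0.72. For k ≤ 3 we have b ≥ 3/4. For k ≥ 6 and t < 0.534 we have b < 0.67. So k ∈ {4, 5}.

For fixed k, both quantities in (12) increase with t, since they equal
$$t^{2k}(2R^2+R)\quad\text{and}\quad t^k\Big(R+\frac{(R+1)^2r}{R(1-r)}\Big).$$

* For k = 4, the first is less than 0.993 at t = 0.5159, and the second exceeds 1.003 at t = 0.5162.
* For k = 5, the first is less than 0.990 at t = 0.5275, and the second exceeds 1.007 at t = 0.5277.

So t lies between the two stated values. Together with m < κ < ι(r)², this gives the following bounds, in which Y is an upper bound for both ι(b) and c²/m.

| k | r | θ² | κ | Y |
|---|---|---|---|---|
| 4 | [.2661, .2665] | [1.214, 1.217] | [.475, .4822] | .271 |
| 5 | [.2782, .2785] | [1.119, 1.122] | [.485, .489] | .281 |

Starting from y₀ ∈ [r, Y], apply U, φ, U, φ, U in turn to get y₁, …, y₅. Each yᵢ increases with y₀, r, θ² and κ. Evaluating at the two extreme corners, and rounding the results outward, gives:

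| k | y₁ | y₂ | y₃ | y₄ | y₅ |
|---|---|---|---|---|---|
| 4 | [.182, .187] | [.603, .617] | [.359, .381] | [.799, .843] | [.736, .965] |
| 5 | [.193, .196] | [.614, .623] | [.375, .389] | [.812, .838] | [.787, .923] |

All entries are below 1, so this word followed by one more φ is admissible. The lower bounds give $\prod_{i=0}^5g(y_i)>1.3$ in both rows. Thus [r, ι(b)] is covered.

If w ∈ [P, m), then U(w) ∈ [r, Y] and g(w) ≥ 1/g(κ) ≥ θ⁻² > 1/1.3. So w is covered too.

### Case III: j = 1 and w₋ ≥ r

Now κ ≥ ι(r) and c < m. By (3),
$$c>0.41,\qquad\theta^2c^2>0.198,\qquad b<\tfrac{12}{13},\qquad\varrho<\tfrac{24}{13}.$$
The bound on |F_U| in (11) decreases with c, and c² ≥ rι(r). So on [w₋, w₊] we have $|F_U|\le(\sqrt{\iota(r)}-t)^2<1/8$. In the setting of Lemma 4, every w ∈ [p, w₊) therefore has a word of gain at least
$$8\tau_0\max\Big(r,\frac{0.198}{1-p}\Big). \tag{13}$$
For X ∈ (w₊, 1), iterating U until the value is at least 1 gives gain at least
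$$\frac{F_U(1)}{F_U(X)}\ge\frac{\theta^2c^2X}{(X-c)^2}. \tag{14}$$
At X = w₊, the iterates of U have arbitrarily large gain.

The word Z(w) = r²φ²(rw) has type (c²/p_Z, p_Z, τ_Z), where p_Z = P/r. Since 0 ≤ φ²(∞) ≤ κ and φ²(0) = κ/P, we have 1 − P ≤ τ_Z ≤ 1.

**IIIa: p_Z > w₋.** We first find an escaping word C whose type satisfies
$$a\ge r,\qquad w_-<p\le\kappa,\qquad ap\le c^2,\qquad\tau\ge0.64. \tag{15}$$

If p_Z < κ, take C = Z. Here P < c² < 1/4, so τ > 3/4. Also √(a/p) > 1/ϱ > 13/24, so (9) holds.

If p_Z ≥ κ, then 1 − κ ≥ P ≥ κr, so κ ≤ 1/(1 + r). Hence
$$U(0.36)\le\frac{t^2+0.5625(1.088-t)^2}{1+t^2}<0.36.$$
After clearing the denominator, the last inequality follows by convexity from its values at t = 0.5 and t = 0.544. Thus w₋ < 0.36.

Take the second word of Lemma 5. Orient it so that its right end is at most its left end, and rescale so that these ends are a and c²/p. It satisfies (15). Also $\sqrt{a/p}\ge\sqrt{r/\kappa}\ge t\sqrt{1+r}>0.559$, so (9) holds.

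Now let w ∈ [r, m). If w ≥ p, use (13). If p/(1 + √τ) ≤ w < p, use (6).

Otherwise p > 1.8r ≥ 0.45. Iterate C from w until reaching some X ≥ p. If X ≥ κ, then Xw ≥ ap, and (8) shows that w is covered. So suppose X < κ.

Since X ≥ max(a, p), (7) gives F_C(X) ≥ τa. By (7) and (15),
$$\frac{F_C(w)}{\tau a}\le1+\frac{(p-r)(1-p/\kappa)}{\tau r}\le1+\frac{(\varrho-1/\varrho)^2}{4\cdot0.64}<\frac53 .$$
It therefore suffices to find a word of gain at least 5/3 at X.

* If X ≥ 5/8, use φ and (4).
* If X < w₊, then (13) gives gain at least 8·0.64·0.198/0.55 > 1.8.
* If w₊ ≤ X < 5/8, then iterating U, as in (14), gives gain at least 0.198·0.625/0.215² > 2.6.

**IIIb: p_Z ≤ w₋.** Since κ/(1 − κ) ≤ 5.76 and m ≤ 12t/13,
$$\frac m{p_Z}\le\frac{12t}{13}\big(t^2+5.76(1.088-t)^2\big)<1.04.$$
Indeed, the middle expression decreases on [0.5, 0.544] and is less than 1.035 at t = 0.5. So p_Z < c < m < 1.04p_Z.

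Also P = rp_Z < 1/4, so 3/4 ≤ τ_Z ≤ 1. Since p_Z < m ≤ 24r/13 < (1 + √τ_Z)r, the word Z covers [r, p_Z).

For w ∈ [p_Z, m), apply Z at rw. Put
$$\zeta=\frac{\tau_Z\,rw}{p_Z-rw}\in\Big[\frac14,\frac12\Big].$$
By (5), the gain is at least ζ. The output X = (c²/p_Z)(1 + ζ) satisfies
$$w_+<X\le1.04\,c\,(1+\zeta)<1.$$
Now apply (14). Since 1.04θ²c ≥ θ²m ≥ 1/2, the total gain is at least
$$\frac{\zeta(1+\zeta)}{2(0.04+1.04\zeta)^2}>1\qquad\Big(\tfrac14\le\zeta\le\tfrac12\Big).$$

In every case all of [r, 1) is covered. This contradicts Lemma 2(1) and proves the theorem. ∎

The theorem makes every λ > λ\* a limit point of μ and of q. The set of limit points is closed, so λ\* is one too. With the known classification below λ\*, this proves Corollary 1.
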